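# A short proof of instantaneous blow-up in $C^1\cap H^2$ for the 2D Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jo and Kim proved that a solution of the 2D Euler equations with initial velocity in $C^1\cap H^2$ can leave both spaces instantaneously. We give a short direct proof with an explicit datum. Beyond Yudovich's theorem, its main tools are Taylor's formula, a linear ODE and one integration by parts.

## 1. Introduction

Consider the Euler equations
$$\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u(0)=u_0$$
on the torus $\mathbb T^2=[-1,1)^2$. As usual, the norm of a function that does not belong to a space is $+\infty$.

**Theorem.** *There are a divergence-free $u_0\in C^1\cap H^2(\mathbb T^2)$ and $T>0$ such that the Yudovich solution satisfies*
$$\int_0^t\|\nabla u(s)\|_{L^\infty}\,ds=\infty\quad\text{and}\quad u(t)\notin H^2\qquad\text{for every }t\in(0,T].$$
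*In particular, for every $\delta>0$,*
$$\sup_{0<t<\delta}\|u(t)\|_{C^1}=\sup_{0<t<\delta}\|u(t)\|_{H^2}=\infty .$$

### Previous results

The last assertion is the main theorem of Jo and Kim [JK]. Theirs is the only earlier proof of it that I know.

Ill-posedness in $H^2$ is due to Bourgain and Li [BL1], and Elgindi and Jeong [EJ] gave a simpler proof. Both start from a large or unbounded $\nabla u_0$, so they do not give $C^1$ data. Ill-posedness in $C^1$ is due to Bourgain and Li [BL2] and to Elgindi and Masmoudi [EM]. Recent work treats other critical spaces, such as $B^1_{\infty,q}$ [S] and $W^{3,1}$ [BGZ].

### What is new

The contribution of this note is the proof. We place rescaled copies ("bubbles") of one compactly supported *stream function* at widely separated scales around a hyperbolic point. Let $a_k$ be the amplitude of the $k$-th bubble, let $\sigma_k$ be the strain rate it feels from the larger scales, and let $\gamma_k=\int_0^t\sigma_k$. Both blow-ups come from the single inequality
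$$\sigma_{k+1}-\sigma_k\ \ge\ c\,a_k\gamma_ke^{-6\gamma_k}-Ca_k^2 .$$
It holds however large the deformation becomes. Its errors are summable precisely because $u_0\in H^2$. This removes each of the technical components of [JK]:

| In [JK] | Here |
|---|---|
| A refined form of the Kiselev–Šverák key lemma [KS] | Taylor's formula |
| A Fourier series construction to show $u_0\in C^1$ | Disjoint supports |
| A bootstrap for the ordering and shape of the bubbles | Duhamel's formula |
| A comparison of positive and negative vorticity, valid up to a threshold deformation | One integration by parts |
| Scale-dependent time windows, chosen separately for $C^1$ and $H^2$ | One summation on a fixed time interval |

Jo and Kim also record blow-up rates in terms of the distance to the origin. These are not part of their theorem, and we do not reproduce them.

Several ideas are borrowed. Odd bubbles with amplitudes in $\ell^2\setminus\ell^1$ go back to [BL1]; see also [JeK]. Using a smooth flow to disturb an initially balanced configuration is the mechanism of [JK], inspired by [EM]. Widely separated layers, with the outer ones acting through their linearization, appear in [CMZ]. The same smooth background, perturbed by compactly supported stream functions, is used in [BGZ] for a different mechanism.

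## 2. Standard facts

Write $\nabla^\perp=(-\partial_2,\partial_1)$ and $\omega=\partial_1u_2-\partial_2u_1$. Call a function *odd-odd* if it is odd in each variable.

Let $G$ be the Green function of $\Delta$ on $\mathbb T^2$. It is even in each variable, and $G-\frac1{2\pi}\log|x|$ is smooth on $[-1,1]^2$. The Biot–Savart operator is $Bf=\nabla^\perp G*f$.

**Yudovich's theorem** ([Y]; see also [MP, Ch. 2]). *A mean-zero divergence-free $u_0$ with bounded vorticity $\omega_0$ generates a unique global solution with bounded vorticity. Its flow $\Phi_t$ consists of area-preserving homeomorphisms, $\omega(t)=\omega_0\circ\Phi_t^{-1}$, $u=B\omega$, and*
$$|u(t,x)-u(t,x')|\le C\|\omega_0\|_\infty|x-x'|\log\frac1{|x-x'|}\qquad\text{for }|x-x'|\le\tfrac12 .$$

We need two elementary bounds on $B$. First,
$$\|Bf\|_\infty\le C\|f\|_\infty\,|\operatorname{supp}f|^{1/2}.\tag{1}$$
This follows from $|\nabla G(x)|\le C/|x|$ by splitting the convolution at radius $|\operatorname{supp}f|^{1/2}$.

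Second, let $f$ be bounded, odd-odd, and zero on $\{|x|<2d\}$. Set $\sigma[f]=-\partial_1\partial_2(G*f)(0)$. Then
$$|Bf(x)-\sigma[f]\,(x_1,-x_2)|\le C\|f\|_\infty\frac{|x|^2}{d}\qquad\text{for }|x|\le d.\tag{2}$$
Indeed, $G*f$ is odd-odd, so its second-order Taylor polynomial at $0$ is $-\sigma[f]x_1x_2$. Its third derivatives on $\{|x|\le d\}$ are at most $C\|f\|_\infty\int_{|z|\ge d}|z|^{-3}dz\le C\|f\|_\infty/d$.

Finally, the form of $G$ gives
$$\sigma[f]=-\int f\,\partial_1\partial_2G\,dx=\int Kf\,dx+O(\|f\|_{L^1}),\qquad K(x)=\frac{x_1x_2}{\pi|x|^4}.\tag{3}$$
The kernel $K$ is homogeneous of degree $-2$ and harmonic away from $0$.

## 3. The initial datum

Fix a nonzero odd-odd $\varphi\in C_c^\infty(\mathbb R^2)$ whose restriction to the first quadrant is nonnegative and supported in $Q=[3,4]\times[1,2]$. On $\operatorname{supp}\varphi$ we have $|y_1|\ge3$ and $|y|\le5$. Fix also a smooth radial cutoff $\chi$, equal to $1$ for $|x|\le\frac18$ and to $0$ for $|x|\ge\frac14$. Define
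$$u_0=\nabla^\perp\Big(-x_1x_2\,\chi(x)+\sum_{k\ge N}a_k\lambda_k^2\,\varphi(x/\lambda_k)\Big),\qquad a_k=k^{-9/16},\quad \lambda_k=2^{-8^k}.$$
From now on, positive constants $c,C,C_0$ depend only on $\varphi$ and $\chi$. The integer $N\ge2$ is taken large in terms of these constants.

The terms of the series have disjoint supports, and the $k$-th has norm at most $Ca_k$ in both $C^2$ and $H^3$. Since $a_k\to0$ and $\sum a_k^2<\infty$, the series converges in both spaces. Hence $u_0\in C^1\cap H^2$ and $\|\omega_0\|_\infty\le C$.

The vorticity of the solution is $\omega=h+\sum_{k\ge N}\omega_k$, where
$$h(t,\Phi_t(x))=-\Delta(x_1x_2\chi)(x),\qquad \omega_k(t,\Phi_t(x))=a_k(\Delta\varphi)(x/\lambda_k).$$
Since $x_1x_2$ is harmonic, $h(0)$ is supported in $\{\frac18\le|x|\le\frac14\}$. By uniqueness, $\Phi_t$ commutes with the reflections in the axes. So each piece stays odd-odd, and $u(t,0)=0$.

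For $k\ge N$ define the vorticity at scales larger than $\lambda_k$, its strain rate, and the accumulated strain:
$$\Omega_k=h+\sum_{N\le j<k}\omega_j,\qquad \sigma_k(t)=\sigma[\Omega_k(t)],\qquad \gamma_k(t)=\int_0^t\sigma_k(s)\,ds .$$
Each $\sigma_k$ is continuous, by (3) and the continuity of the flow. Also $\sigma_N(0)=1$, because $Bh(0)=(x_1,-x_2)$ near the origin.

Choose $T\in(0,1]$ so small that, for $0\le t\le T$,
$$\sigma_N(t)\ge\tfrac12,\qquad\text{and}\qquad |x|^2\le|\Phi_t(x)|\le|x|^{3/4}\quad\text{for }|x|\le\tfrac14.\tag{4}$$
The second property is the usual Hölder bound for the flow. It holds for small $T$ because the log-Lipschitz estimate gives $\big|\frac{d}{dt}\log\log\frac1{|\Phi_t(x)|}\big|\le C$ whenever $0<|\Phi_t(x)|\le\frac12$. All times below lie in $[0,T]$.

## 4. One bubble

For $y\in\operatorname{supp}\varphi$ put
$$Y_k(t,y)=\lambda_k^{-1}\Phi_t(\lambda_ky),\qquad A_\gamma y=(e^\gamma y_1,e^{-\gamma}y_2).$$
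The first lemma says that each bubble is deformed almost linearly.

**Lemma 1.** *If $\sigma_k\ge0$ on $[0,T]$, then*
$$|Y_k(t,y)-A_{\gamma_k(t)}y|\le Ca_ke^{\gamma_k(t)}.\tag{5}$$

*Proof.* Let $x=\Phi_t(\lambda_ky)$ and split $u=B\Omega_k+B(\omega-\Omega_k)$.

The function $\omega-\Omega_k=\sum_{j\ge k}\omega_j$ is bounded by $Ca_k$. Its support has area at most $25\pi\lambda_k^2$, since the flow preserves area. By (1),
$$|B(\omega-\Omega_k)|\le Ca_k\lambda_k.$$

Initially $\Omega_k$ is supported in $\{3\lambda_{k-1}\le|z|\le\frac14\}$. By (4), $\Omega_k(t)$ vanishes for $|z|<9\lambda_{k-1}^2=9\lambda_k^{1/4}$, while $|x|\le(5\lambda_k)^{3/4}\le\lambda_k^{1/4}$. So (2) with $d=\lambda_k^{1/4}$ gives
$$|B\Omega_k(x)-\sigma_k\,(x_1,-x_2)|\le C\lambda_k^{5/4}\le Ca_k\lambda_k .$$

Adding these bounds and dividing by $\lambda_k$, we get
$$\partial_tY_k=\operatorname{diag}(\sigma_k,-\sigma_k)\,Y_k+R,\qquad |R|\le Ca_k,\qquad Y_k(0,y)=y .$$
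By Duhamel's formula,
$$Y_k(t,y)-A_{\gamma_k(t)}y=\int_0^tA_{\gamma_k(t)-\gamma_k(s)}R(s)\,ds.$$
Since $0\le\gamma_k(t)-\gamma_k(s)\le\gamma_k(t)$ and $t\le1$, this gives (5). ∎

Take $N$ large enough that the factor $Ca_k$ in (5) is at most $1$. Since $|A_{\gamma}y|\ge3e^{\gamma}$, under the hypothesis of Lemma 1 we then have
$$|z|\ge2e^{\gamma_k(t)}\quad\text{for all }z\text{ on the segment from }A_{\gamma_k(t)}y\text{ to }Y_k(t,y).\tag{6}$$

The second lemma says that a deformed bubble reinforces the strain that deformed it.

**Lemma 2.** *If $\sigma_k\ge0$ on $[0,T]$, then on $[0,T]$*
$$\sigma_{k+1}-\sigma_k\ \ge\ c\,a_k\gamma_ke^{-6\gamma_k}-C_0a_k^2 .\tag{7}$$

*Proof.* Fix $t$ and write $\gamma=\gamma_k(t)\ge0$. Apply (3) to $\omega_k$ and substitute $x=\Phi_t(\lambda_ky)$. Area preservation and the homogeneity of $K$ give
$$\sigma_{k+1}-\sigma_k=a_k\int K(Y_k(t,y))\,\Delta\varphi(y)\,dy+O(a_k\lambda_k^2).$$
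By (5), (6) and $|\nabla K(z)|\le C|z|^{-3}$,
$$|K(Y_k)-K(A_\gamma y)|\le Ce^{-3\gamma}\,a_ke^{\gamma}\le Ca_k.$$
Therefore
$$\sigma_{k+1}-\sigma_k=a_k\int K(A_\gamma y)\,\Delta\varphi(y)\,dy+O(a_k^2).$$

Now move the Laplacian onto the kernel. Since $\partial_2^2K=-\partial_1^2K$ and the four quadrants contribute equally,
$$\int K(A_\gamma y)\,\Delta\varphi(y)\,dy=4\,(e^{2\gamma}-e^{-2\gamma})\int_Q(\partial_1^2K)(A_\gamma y)\,\varphi(y)\,dy,$$
where
$$\partial_1^2K(z)=\frac{12\,z_1z_2\,(z_1^2-z_2^2)}{\pi|z|^8}.$$
For $y\in Q$ and $z=A_\gamma y$ we have
$$z_1z_2\ge3,\qquad z_1^2-z_2^2\ge9e^{2\gamma}-4\ge5e^{2\gamma},\qquad |z|\le5e^\gamma.$$
Hence $\partial_1^2K(z)\ge ce^{-6\gamma}$. On $Q$ the function $\varphi$ is nonnegative and not identically zero, and $e^{2\gamma}-e^{-2\gamma}\ge4\gamma$. This proves (7). ∎

## 5. Proof of the theorem

### Growth of the deformation

Take $N$ large enough that $C_0\sum_{k\ge N}a_k^2\le\frac14$. Recall that $\sigma_N\ge\frac12$. If $\sigma_N,\dots,\sigma_{n-1}$ are nonnegative on $[0,T]$, then summing (7) gives
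$$\sigma_n\ \ge\ \frac14+c\sum_{k=N}^{n-1}a_k\gamma_ke^{-6\gamma_k}\ \ge\ \frac14 .\tag{8}$$
By induction, (5)–(8) hold for all indices.

Summing (7) from $k$ to $n-1$ also gives $\sigma_k\le\sigma_n+\frac14$ for $N\le k\le n$. Hence, for $0\le s\le t$,
$$\frac s4\le\gamma_k(s)\le\gamma_k(t)\le\gamma_n(t)+\frac14 .$$
Insert these bounds into (8) at time $s$ and integrate over $s\in[0,t]$:
$$\gamma_n(t)\ \ge\ c\,t^2e^{-6\gamma_n(t)}\sum_{k=N}^{n-1}a_k .$$
For $n\ge2N$ the sum is at least $\frac n2a_n=\frac12n^{7/16}$. Since $e^{7\gamma}\ge\gamma e^{6\gamma}$, we conclude that
$$e^{\gamma_n(t)}\ \ge\ c\,t^{2/7}n^{1/16}\qquad(n\ge2N).\tag{9}$$

From now on fix $t\in(0,T]$.

### Blow-up in $C^1$

Let $y\in\operatorname{supp}\varphi$. Since $u(s,0)=0$, Grönwall's inequality and (6) give
$$\exp\int_0^t\|\nabla u(s)\|_\infty\,ds\ \ge\ \frac{|\Phi_t(\lambda_ny)|}{|\lambda_ny|}\ \ge\ \frac25\,e^{\gamma_n(t)} .$$
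By (9), the right side tends to infinity with $n$. So the integral is infinite.

### Blow-up in $H^2$

Suppose that $u(t)\in H^2$, so that $\omega(t)\in H^1$. Since $\Phi_t$ is a homeomorphism, the support of $\omega_n(t)$ is at positive distance from the rest of the vorticity. Thus each $\omega_n(t)$ is a continuous $H^1$ function, and
$$\sum_n\|\nabla\omega_n(t)\|_{L^2}^2\le\|\nabla\omega(t)\|_{L^2}^2<\infty.$$

Since $\Delta\varphi\not\equiv0$, we can fix a horizontal segment $I\subset Q$ of positive length on which $|\Delta\varphi|\ge c$. Apply (5) at its endpoints. For large $n$, the projection of the curve $\Phi_t(\lambda_nI)$ to the $x_1$-axis is an interval of length at least
$$\lambda_ne^{\gamma_n(t)}\big(|I|-Ca_n\big)\ \ge\ c\,\lambda_ne^{\gamma_n(t)} .$$
Each vertical line over this interval contains a point where $|\omega_n(t)|\ge ca_n$. By (4), it also contains a point where $\omega_n(t)=0$.

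The function $\omega_n(t)$ is absolutely continuous on almost every such line. Integrate along these lines, and apply the Cauchy–Schwarz inequality on $\operatorname{supp}\omega_n(t)$, which has area at most $C\lambda_n^2$:
$$c\,a_n\lambda_ne^{\gamma_n(t)}\ \le\ \int|\partial_2\omega_n(t)|\,dx\ \le\ C\lambda_n\|\nabla\omega_n(t)\|_{L^2}.$$
By (9), for all large $n$,
$$\|\nabla\omega_n(t)\|_{L^2}^2\ \ge\ c\,a_n^2e^{2\gamma_n(t)}\ \ge\ c\,t^{4/7}\,n^{-9/8}\,n^{1/8}=\frac{c\,t^{4/7}}{n}.$$
The sum over $n$ diverges, a contradiction. Hence $u(t)\notin H^2$, and the theorem is proved. ∎
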